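\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}

\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bI}{\mathbb I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\sub}{\subseteq}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\seq}[1]{\langle #1\rangle}

\begin{document}

\title[Precipitous towers and supercompactness]{Precipitous Towers and the Optimal Degree of Supercompactness}
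\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burke proved that a tower of normal filters of height $\delta$ is precipitous if $\delta$ is $|V_{\delta+\omega+2}|$-supercompact and all its filters are restrictions of the club filter. We weaken both hypotheses and find the exact degree of supercompactness required. It suffices that $\delta$ be $|V_{\delta+\omega}|$-supercompact, but the theorem can fail at a $\delta$ which is $|V_{\delta+n}|$-supercompact for every $n<\omega$. In particular a Woodin cardinal does not suffice. We also show in ZFC that every inaccessible cardinal is the height of a non-precipitous tower.
\end{abstract}

\maketitle

This paper is about the hypotheses needed to make a tower of normal filters precipitous. Call a tower \emph{simple} if each of its filters is the club filter restricted to a stationary set. Woodin's stationary towers are simple, and they are precipitous when their height is a Woodin cardinal (\cite{woodin}, \cite{larson}). Foreman and Magidor \cite{fm} treated further stationary towers, of supercompact height. Burke \cite[Theorem 6.1]{burke} proved the general result: every simple tower of height $\delta$ is precipitous if $\delta$ is $|V_{\delta+\omega+2}|$-supercompact. As far as we know, the later work on towers (see \cite{foreman}, \cite{cv}, \cite{cox}, \cite{mu}) has not weakened these hypotheses, and has not decided whether a Woodin cardinal is enough.

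Theorem \ref{thm.main} weakens both hypotheses. It has the following consequences.
\begin{enumerate}
\item Every simple tower of height $\delta$ is precipitous if $\delta$ is $|V_{\delta+\omega}|$-supercompact, or merely \emph{locally Vop\v{e}nka} (Definition \ref{def.vop}). The least locally Vop\v{e}nka cardinal is not even weakly compact.
\item A tower of Vop\v{e}nka height $\delta$ is precipitous as soon as its filter on $\cP(V_\lambda)$ is a restriction of the club filter for unboundedly many $\lambda<\delta$ of cofinality $\omega$.
\end{enumerate}
Most of our work goes into showing that these statements are sharp.
\begin{enumerate}
\setcounter{enumi}{2}
\item It is consistent that $\delta$ is $|V_{\delta+n}|$-supercompact for all $n<\omega$, hence Woodin, and that some simple tower of height $\delta$ has only ill-founded generic ultrapowers (Theorem \ref{thm.sharp}).
\item In (2), ``of cofinality $\omega$'' cannot be replaced by ``inaccessible'' or by ``successor'' (Theorem \ref{thm.regular}).
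\item In ZFC, every inaccessible cardinal is the height of a non-precipitous tower (Theorem \ref{thm.zfc}). Burke's example uses a supercompact cardinal, and he asked whether that is needed \cite[\S4]{burke}.
\end{enumerate}
By (1) and (3), $\omega$ is the least $\alpha$ for which $|V_{\delta+\alpha}|$-supercompactness provably gives Burke's conclusion, granted the consistency of these cardinals. Burke observed in \cite[\S5]{burke} that his proof needs less than the hypothesis he states. What it needs still includes $|V_{\kappa+\omega}|$-supercompact cardinals $\kappa<\delta$, and the least locally Vop\v{e}nka cardinal lies below all of those.

The proof of precipitousness keeps one idea from \cite{burke}: when $\lambda$ has cofinality $\omega$, a function on $V_\lambda$ is coded by countably many elements of $V_\lambda$. We replace the construction of end extensions by a minimality argument. The examples for (3) and (4) use functions that dominate all canonical functions, a familiar obstacle to precipitousness (compare \cite{sv}). The difficulty is to have such functions at every cardinal below $\delta$, including the singular ones, while keeping them small on Skolem hulls.

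For iterated forcing and the lifting of embeddings we refer to \cite{cummings}. Results of \cite{burke} are numbered as in its arXiv version.

\section{Towers of Normal Filters}

Throughout, $\delta$ is inaccessible. We use the definitions of \cite{burke}. A club in $\cP(X)$ is the set of all $a\sub X$ closed under some $f\colon X^{<\omega}\to X$, and $\cC_X$ is the club filter. If $X\sub Y$, then the lift to $Y$ of a club on $X$ contains a club, and so does the projection to $X$ of a club on $Y$. The same holds for countable subsets.

A \emph{tower} of height $\delta$ is given by normal filters $\cF_X$ on $\cP(X)$, for $X\in V_\delta$, such that $\cF_Y$ projects to $\cF_X$ when $X\sub Y$. The forcing $\bP$ consists of the positive sets of these filters. A set $a$ \emph{catches} $p\in\bP$ if $a\cap\bigcup p\in p$. We have $q\le p$ if $\bigcup q\supseteq\bigcup p$ and every member of $q$ catches $p$. The tower is \emph{precipitous} if all its generic ultrapowers $j\colon V\to M$ are well-founded. The identity function on $\cP(X)$ represents $j''X$.

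Every stationary $S\sub\cP(V_\delta)$ \emph{induces} a tower: $A\sub\cP(X)$ is positive iff $\{a\in S: a\cap X\in A\}$ is stationary.

\begin{defin}
The filter $\cF_X$ is \emph{simple} if $\cF_X=\cC_X\res S$ for some stationary $S$. A tower is simple if all its filters are. A condition $S\in\bP$ is \emph{simple} if every subset of $S$ that is stationary in $\cP(\bigcup S)$ is a condition.
\end{defin}

If $\cF_X=\cC_X\res S$ and $\bigcup p\sub X$, then $\{a\in S: a\text{ catches }p\}$ is a simple condition extending $p$. We need two results of Burke.

\begin{fact}[{\cite[Lemma 2.6]{burke}}]\label{fact.catch}
A tower $\bP$ of height $\delta$ is precipitous iff for every $p\in\bP$ and all maximal antichains $A_n$ $(n<\omega)$, some $a\sub V_\delta$ catches $p$ and catches a member of each $A_n$.
\end{fact}

\begin{fact}[{\cite[Lemma 4.1]{burke}}]\label{fact.notin}
A precipitous tower of height $\delta$ which forces $j(\delta)>\delta$ does not belong to its generic ultrapower.
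\end{fact}

If $W$ is a well-ordering of an ordinal $\gamma$, then $W\res\xi$ is its restriction to $\xi$, and $\otp(a,W)$ is the order type of $a\cap\gamma$ under $W$. Two well-orderings of $\gamma$ of the same type give the same value for club many $a$. If $W\in N\prec H_\theta$, then $\otp(N,W)=\otp(N\cap\otp(W))$.

\section{A non-precipitous tower in ZFC}

\begin{thm}\label{thm.zfc}
Every inaccessible $\delta$ is the height of a non-precipitous tower concentrating on countable sets.
\end{thm}

\begin{proof}
As in \cite[\S4]{burke}, we arrange that $V_\delta$ belongs to the ultrapower. A diamond sequence takes the place of Burke's supercompactness measures.

Let $\lambda=(2^\omega)^+$. The principle $\diamondsuit_{\omega_1,\lambda}$ is a theorem of ZFC (\cite{dm}; see also \cite{matet}). So there are sets $d(b)\sub b\times b$, for countable $b\sub\lambda$, such that $\{b: d(b)=B\cap(b\times b)\}$ is stationary for every $B\sub\lambda\times\lambda$. Let $S$ be the set of countable $N\prec V_\delta$ such that
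\[(N,\in)\cong(N\cap\lambda,\,d(N\cap\lambda)).\]
To see that $S$ is stationary, fix $f\colon V_\delta^{<\omega}\to V_\delta$. Take $Z\prec(V_\delta,\in,f)$ of size $\lambda$ with $\lambda\sub Z$, and a bijection $e\colon\lambda\to Z$. For club many $b$, the set $N=e''b$ is elementary, is closed under $f$, and has $N\cap\lambda=b$. If $d$ guesses $\{(\xi,\zeta):e(\xi)\in e(\zeta)\}$ at such a $b$, then $N\in S$.

For $\lambda<\alpha<\delta$, let $S_\alpha$ be the set of countable $x\sub V_\alpha$ with the following property: $(x\cap\lambda,d(x\cap\lambda))$ is isomorphic to a transitive set $Q$, and $(x,\in)\cong(Q\cap V_{\otp(x\cap\alpha)},\in)$. If $\alpha\in N\in S$, then $N\cap V_\alpha\in S_\alpha$.

Let $\seq{\cF_X:X\in V_\delta}$ be the least system with $S_\alpha\in\cF_{V_\alpha}$ for all these $\alpha$ which satisfies the closure conditions for a tower. These conditions are: $\cP(X)\in\cF_X$; fineness; closure under supersets, finite intersections and diagonal intersections; and, for $X\sub Y$, a set is in $\cF_X$ iff its lift is in $\cF_Y$. The system is contained in the tower induced by $S$, so its filters are proper and it gives a tower $\bP$. It is the least fixed point of a monotone operator which is first order definable over $V_\delta$ from $d$. Hence $\bP\in L(V_\delta)$.

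Suppose $\bP$ is precipitous, and let $j\colon V\to M$ be any generic embedding. Then $j''V_\alpha\in j(S_\alpha)$ for $\lambda<\alpha<\delta$. So each such $\alpha$ is countable in $M$, and $j(\delta)>j(\omega_1)\ge\delta$. Let $Q\in M$ be the transitive collapse of $(j''\lambda,j(d)(j''\lambda))$. By the definition of $S_\alpha$, the members of $Q$ of rank less than $\alpha$ form exactly the set $V_\alpha$ of $V$. Therefore $V_\delta\in M$, and so $\bP\in M$. This contradicts Fact \ref{fact.notin}.
\end{proof}

\section{Examples of non-precipitous simple towers}

In this section and the next two we prove the following theorems.

\begin{thm}\label{thm.sharp}
Assume GCH, and let $\delta$ be the least cardinal that is $\delta^{+n}$-supercompact for all $n<\omega$. There is a generic extension, preserving cofinalities and GCH, in which $\delta$ is still $\delta^{+n}$-supercompact for all $n$, and some simple tower of height $\delta$ has only ill-founded generic ultrapowers.
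\end{thm}

Under GCH we have $\delta^{+n}=|V_{\delta+n}|$. Also, a $2^\delta$-supercompact cardinal $\delta$ is Woodin \cite{ms}.

\begin{thm}\label{thm.regular}
Assume GCH, and let $\delta$ be a Vop\v{e}nka cardinal. There is a generic extension satisfying GCH in which $\delta$ is still Vop\v{e}nka, and there is a non-precipitous tower of height $\delta$ such that $\cF_X$ is simple whenever $|X|$ is regular.
\end{thm}

Both towers come from one combinatorial principle.

\begin{defin}
Let $I$ be a set of cardinals in $[\omega_2,\delta)$ that contains all the regular ones. A \emph{bounding system for $I$} consists of functions $k_\lambda\colon[\lambda]^{\le\omega}\to\omega_1+1$ for $\lambda\in I$, and $\ell_\mu\colon[\mu]^{\le\omega}\to\omega_1$ for regular $\mu\in I$, with these properties.
\begin{itemize}
\item[(B1)] If $\lambda\in I$ and $W$ is a well-ordering of $\lambda$, then $\otp(a,W)<k_\lambda(a)$ for club many countable $a\sub\lambda$.
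\item[(B2)] For every uncountable cardinal $\alpha<\delta$ and every $f\colon\delta^{<\omega}\to\delta$, there is a well-ordering $W$ of $\alpha$ such that club many countable $b\sub\alpha$ have the form $a\cap\alpha$, where $a\sub\delta$ is countable, $a$ is closed under $f$, and
\begin{align*}
k_\lambda(a\cap\lambda)&\le\otp(b,W)&&\text{for all $\lambda\in a\cap I$ above $\alpha$,}\\
\ell_\mu(a\cap\mu)&=\otp(b,W)&&\text{for all regular $\mu\in a$ above $\alpha$.}
\end{align*}
\end{itemize}
\end{defin}

\begin{lemma}\label{lem.tower}
Suppose there is a bounding system for $I$. Then there is a tower of height $\delta$ with only ill-founded generic ultrapowers, such that $\cF_X$ is simple whenever $|X|\le\omega_1$ or $|X|\in I$.
\end{lemma}

\begin{proof}
For countable $a\sub\delta$ and $\alpha\in I\cup\{\omega_1\}$ let
\[L_\alpha(a)=\min\bigl(\{\omega_1\}\cup\{\ell_\mu(a\cap\mu):\mu\in I\text{ regular},\ \mu\in(a\cap\alpha)\cup\{\alpha\}\}\bigr).\]
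This depends only on $a\cap\alpha$. If $\alpha<\beta$ and $\alpha\in a$, then $L_\beta(a)\le L_\alpha(a)$. For $\alpha\in I\cup\{\omega_1,\delta\}$ let
\[S_\alpha=\{b\in[\alpha]^{\le\omega}: k_\lambda(b\cap\lambda)\le L_\lambda(b)\text{ for all }\lambda\in I\cap(b\cup\{\alpha\})\}.\]
Thus $S_{\omega_1}=[\omega_1]^{\le\omega}$. If $a\in S_\delta$ and $\alpha\in a\cap I$, then $a\cap\alpha\in S_\alpha$.

\begin{claim}
Let $\alpha\in I\cup\{\omega_1\}$ and $f\colon\delta^{<\omega}\to\delta$. There is a club $C$ on $\alpha$ such that each $b\in C\cap S_\alpha$ equals $a\cap\alpha$ for some $a\in S_\delta$ which is closed under $f$ and satisfies $L_{\alpha^+}(a)<L_\alpha(a)$.
\end{claim}

\begin{proof}[Proof of Claim]
We may assume that closure under $f$ puts $\alpha$ and $\alpha^+$ into $a$. Take $W$ as in (B2). For club many $b\in S_\alpha$ we have $\otp(b,W)<L_\alpha(b)$. If $\alpha\in I$, this follows from (B1) and $k_\alpha(b)\le L_\alpha(b)$. If $\alpha=\omega_1$, it holds because $L_\alpha(b)=\omega_1$.

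Let $a$ be given by (B2) for such a $b$. For $\lambda\in a\cap I$ above $\alpha$,
\[L_\lambda(a)=\min\{L_\alpha(b),\otp(b,W)\}=\otp(b,W)\ge k_\lambda(a\cap\lambda).\]
The requirements for $\lambda\le\alpha$ hold because $b\in S_\alpha$. So $a\in S_\delta$, and $L_{\alpha^+}(a)=\otp(b,W)<L_\alpha(a)$.
\end{proof}

The case $\alpha=\omega_1$ shows that $S_\delta$ is stationary. Let $\bP$ be the tower induced by $S=\{N\in[V_\delta]^{\omega}:N\cap\delta\in S_\delta\}$.

For $\alpha\in I\cup\{\omega_1\}$ we have $S_\alpha\in\cF_\alpha$. By the Claim, every member of $\cF_\alpha$ contains $C\cap S_\alpha$ for some club $C$. Hence $\cF_\alpha=\cC_\alpha\res S_\alpha$. If $e\colon\alpha\to X$ is a bijection, then $N\cap X=e''(N\cap\alpha)$ for club many $N$. So $\cF_X$ is the image of $\cF_\alpha$ under $e$, and it too is simple. For countable $X$ we have $\cF_X=\cC_X\res\{X\}$.

The functions $L_\alpha$ represent a non-increasing sequence $\seq{[L_\alpha]:\alpha\in I}$ of ordinals of the generic ultrapower. It remains to show that this sequence is never eventually constant. Let $p\in\bP$ and $X=\bigcup p\neq\emptyset$. Take any $\alpha\in I$ with $\alpha\ge|X|$, and a surjection $e\colon\alpha\to X$. The set $\{b\in S_\alpha:e''b\in p\}$ is stationary. By the Claim, so is
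\[\{N\in S: N\cap X\in p\text{ and }L_{\alpha^+}(N\cap\delta)<L_\alpha(N\cap\delta)\}.\]
Its projection to $X\cup\alpha^+$ is a condition below $p$ which forces $[L_{\alpha^+}]<[L_\alpha]$. Since $\alpha$ can be taken arbitrarily large, we are done by genericity.
\end{proof}

\section{Forcing a bounding system}

Assume GCH throughout this section. We force twice, first for the singular cardinals and then for the regular ones. The following standard observation applies to both forcings.

\begin{lemma}\label{lem.cover}
Suppose a generic extension has no new countable sequences of ordinals. Suppose also that for each regular uncountable $\mu$, every $\mu$-sequence of ordinals lies in an intermediate extension by a $\mu^+$-c.c.\ forcing of size at most $\mu^+$. Then cofinalities and GCH are preserved, and every set of ordinals is covered by a ground model set of the same cardinality.
\end{lemma}

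\begin{proof}
The chain condition gives preservation of cofinalities, and covering for sets of regular size. Counting names gives GCH. Write a set of singular size $\alpha$ as a union of $\cf\alpha$ smaller sets, and cover each of them. Cover the resulting family by a ground model family of $\cf\alpha$ sets, each of size at most $\alpha$, and take its union.
\end{proof}

Let $\Lambda$ be a set of uncountable cardinals below $\delta$ that is unbounded in every singular cardinal below $\delta$. To each ordinal $\zeta$ with $|\zeta|\in\Lambda$ assign a well-ordering $B_\zeta$ of $|\zeta|$, so that every well-ordering of $\mu\in\Lambda$ is used $\mu^+$ times.

A \emph{strand} is a nonempty set $\sigma\sub\delta$ such that $\zeta\mapsto|\zeta|$ maps $\sigma$ injectively into $\Lambda$, and $B_\sigma=\bigcup_{\zeta\in\sigma}B_\zeta$ is a well-ordering with $B_\sigma\res|\zeta|=B_\zeta$ for all $\zeta\in\sigma$. Nonempty subsets of strands are strands. A \emph{thread} is a strand of order type $\omega$. We write $x\sub^*\sigma$ if $x\setminus\sigma$ is finite. If $x$ is a thread and $x\sub^*\sigma$, then $B_x=B_\sigma\res\sup x$.

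\begin{defin}
A condition in $\bS$ is a family $D$ of pairwise disjoint strands whose union $u_D$ satisfies:
\begin{enumerate}
\item $|u_D\cap[\mu,\mu^+)|\le\mu$ for all $\mu\in\Lambda$;
\item $u_D\cap\kappa$ is bounded in $\kappa$ for all inaccessible $\kappa\le\delta$.
\end{enumerate}
Let $T_D$ be the set of threads $x$ such that $x\sub^*\sigma$ for some $\sigma\in D$. Put $D'\le D$ iff $u_D\sub u_{D'}$, $T_D\sub T_{D'}$, and $x\cap u_D$ is finite for every $x\in T_{D'}\setminus T_D$.
\end{defin}

This is a preorder. An extension need not keep the strands of $D$; it keeps only their points and their threads.

For a cardinal $\mu$, let $\bS^{<\mu}$ and $\bS^{\ge\mu}$ consist of the conditions with $u_D\sub\mu$ and with $u_D\cap\mu=\emptyset$, respectively. Cutting every strand at $\mu$ changes neither $u_D$ nor $T_D$. A thread with supremum at most $\mu$ is a subset of $\mu$, and any other thread meets $\mu$ in a finite set. It follows that $\bS$ is equivalent to $\bS^{<\mu}\times\bS^{\ge\mu}$. For regular $\mu$ we have $|\bS^{<\mu}|\le\mu$.

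Call a descending sequence $\seq{D_i:i<\rho}$ \emph{continuous} if $u_{D_i}=\bigcup_{h<i}u_{D_h}$ and $T_{D_i}=\bigcup_{h<i}T_{D_h}$ at every limit $i<\rho$.

\begin{lemma}\label{lem.chain}
A continuous descending sequence in $\bS^{\ge\mu}$ of limit length $\rho<\mu^+$ has a lower bound which continues it continuously.
\end{lemma}

\begin{proof}
Write $u_i$ and $T_i$ for $u_{D_i}$ and $T_{D_i}$. Let $D$ consist of the members of $D_0$ and the nonempty sets $\sigma\setminus u_i$, for $i<\rho$ and $\sigma\in D_{i+1}$. These strands are pairwise disjoint. By continuity $u_D=\bigcup_i u_i$. So $D$ is a condition, because $|\rho|\le\mu$.

Clearly $T_D\sub\bigcup_iT_i$. Conversely, a thread $x\in\bigcup_i T_i$ first appears in $T_0$ or in some $T_{i+1}$. In the second case $x\sub^*\sigma$ for some $\sigma\in D_{i+1}$, and $x\cap u_i$ is finite. So $x\sub^*\sigma\setminus u_i$. Hence $T_D=\bigcup_iT_i$. Finally, if $x\in T_D\setminus T_i$, then $x\in T_h$ for some $h>i$, so $x\cap u_i$ is finite. Thus $D\le D_i$.
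\end{proof}

\begin{lemma}\label{lem.threads}
Let $G\sub\bS$ be generic. Then $V[G]$ satisfies the hypotheses of Lemma \ref{lem.cover}, and $T=\bigcup_{D\in G}T_D$ has the following properties in $V[G]$.
\begin{itemize}
\item[(T1)] If $\lambda<\delta$ is a singular cardinal and $\lambda\le\gamma<\lambda^+$, there is a strand $\sigma$ cofinal in $\lambda$ such that $B_\sigma$ has type $\gamma$ and every thread contained in $\sigma$ belongs to $T$.
\item[(T2)] If $Z\sub\delta$ has uncountable cardinality $\alpha<\delta$, there is a family $D$ of pairwise disjoint strands such that every $x\in T$ with $x\sub Z$ and $\sup x>\alpha$ is almost contained in a member of $D$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem.chain}, $\bS$ is countably closed. Let $\mu$ be regular and let $\dot f$ name a $\mu$-sequence of ordinals. Below any given condition of $\bS^{\ge\mu}$, build a continuous descending sequence with one step for each pair $(D,\xi)\in\bS^{<\mu}\times\mu$. At that step, extend so that the new condition, paired with some $D'\le D$, decides $\dot f(\xi)$. A lower bound for the sequence reduces $\dot f$ to an $\bS^{<\mu}$-name. So Lemma \ref{lem.cover} applies.

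For (T1), fix $D\in\bS$ and a well-ordering $W\in V$ of $\lambda$ of type $\gamma$. Choose $c\sub\Lambda$ cofinal in $\lambda$, of order type $\cf\lambda$, with $\min c>\cf\lambda$. For $\mu\in c$ pick $\zeta_\mu\in[\mu,\mu^+)\setminus u_D$ with $B_{\zeta_\mu}=W\res\mu$. Then $\sigma=\{\zeta_\mu:\mu\in c\}$ is a strand with $B_\sigma=W$. It is bounded below every inaccessible $\kappa$, since either $\sigma\cap\kappa=\emptyset$ or $|\sigma|<\kappa$. So $D\cup\{\sigma\}$ is a condition extending $D$, and (T1) follows by density.

For (T2), we may assume by covering that $Z\in V$. Let $Z'=\{\zeta\in Z\setminus\alpha:|\zeta|\in\Lambda\}$. Adding singleton strands shows that the conditions $D$ with $Z'\sub u_D$ are dense. Take such a $D\in G$. Suppose $x\in T$, $x\sub Z$ and $\sup x>\alpha$. Then $x\cap u_D$ is infinite, and $x\in T_{D'}$ for some $D'\le D$. Hence $x\in T_D$.
\end{proof}

At singular cardinals of cofinality $\omega$, (T1) and (T2) amount to a form of Shelah's principle ADS (see \cite{cfm}). The long strands are what deal with uncountable cofinalities.

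The second forcing is a variant of the usual one for adding a Kurepa tree.

\begin{defin}
For regular $\mu\ge\omega_2$, a condition in $\bQ_\mu$ is a tuple $(\eta,t,w,\Gamma)$ such that:
\begin{enumerate}
\item $\eta<\mu$, and $t$ and $w$ are functions with domain $\eta$;
\item $t(\xi)$ is a set of fewer than $\mu$ well-orderings of $\xi$;
\item $w(\xi)$ is a well-ordering of an ordinal less than $\mu$;
\item $\Gamma$ is a set of fewer than $\mu$ well-orderings of $\mu$.
\end{enumerate}
Put $(\eta',t',w',\Gamma')\le(\eta,t,w,\Gamma)$ iff $t'\supseteq t$, $w'\supseteq w$, $\Gamma'\supseteq\Gamma$, and $B\res\xi\in t'(\xi)$ whenever $B\in\Gamma$ and $\eta\le\xi<\eta'$. We call $\eta$ the \emph{height} of the condition.
\end{defin}

A directed set of fewer than $\mu$ conditions has its coordinatewise union as a lower bound. Conditions with the same $t$ and $w$ are compatible. So $\bQ_\mu$ is $\mu$-directed closed, $\mu^+$-c.c., and of size $\mu^+$.

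Let $\bI$ be the Easton support iteration of $\bQ_\mu$ over the regular $\mu\ge\omega_2$ below $\delta$, or below $\delta^{+\omega}$. For regular $\mu$, the iteration through stage $\mu$ is $\mu^+$-c.c.\ and has a dense set of size at most $\mu^+$, and the remainder is $\mu^+$-closed. So Lemma \ref{lem.cover} applies to $\bI$.

\begin{lemma}\label{lem.system}
After forcing with $\bI$ there is a bounding system for the regular cardinals in $[\omega_2,\delta)$. If the ground model has a set $T$ of threads satisfying {\rm(T1)} and {\rm(T2)}, then there is a bounding system for all cardinals in $[\omega_2,\delta)$.
\end{lemma}

\begin{proof}
We prove the second statement. For the first, omit everything about singular cardinals, $T$ and $D$.

Stage $\mu$ adds functions $t_\mu$ and $w_\mu$ with domain $\mu$. In the extension fix a sequence $h$ of injections $h_\mu\colon H_\mu\to\mu$, for regular $\mu<\delta$. For regular $\mu$ and countable $a\sub\mu$ let
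\begin{align*}
\ell_\mu(a)&=\otp(a,w_\mu(\sup a)),\\
k_\mu(a)&=\sup\{\otp(a,B)+1: B\in t_\mu(\sup a),\ (\forall\zeta\in a)\ h_\mu(B\res\zeta)\in a\}.
\end{align*}
For singular $\lambda$ and countable $a\sub\lambda$ let
\[k_\lambda(a)=\sup\{\otp(a,B_x)+1:x\in T,\ x\sub a,\ \sup x=\sup a\}.\]

\smallskip
\noindent\emph{Verification of {\rm(B1)}.} It is enough to treat one well-ordering of each type. For regular $\mu$, take $W$ in the ground model. By density there is $\eta<\mu$ with $W\res\xi\in t_\mu(\xi)$ for all $\xi\ge\eta$. Then $k_\mu(a)>\otp(a,W)$ whenever $a$ contains $\eta$, has no largest element, and is closed under $\zeta\mapsto h_\mu(W\res\zeta)$.

For singular $\lambda$, take $W=B_\sigma$ with $\sigma$ as in (T1). Suppose $a$ is nonempty and closed under $\zeta\mapsto\min(\sigma\setminus(\zeta+1))$. Then $a\cap\sigma$ contains a thread $x$ cofinal in $a$. We have $x\in T$ and $B_x=W\res\sup a$, so $k_\lambda(a)>\otp(a,W)$.

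\smallskip
\noindent\emph{Verification of {\rm(B2)}.} Fix $\alpha$ and work in the extension $V_1$ by the stages $\le\alpha$. The remainder $\bR$ is an $\alpha^+$-closed Easton support iteration. Given $p_0\in\bR$ and names for $f$ and $h$, we find $q\le p_0$ forcing the conclusion of (B2).

Let $\theta$ be a large regular cardinal. Choose models $Z_n\prec H_\theta$ of size $\alpha$ and conditions $p_0\ge p_1\ge\cdots$ such that:
\begin{itemize}
\item $\alpha+1\sub Z_0$, and $Z_0$ contains $\delta$, the iteration, $p_0$ and the two names;
\item $Z_n,p_{n+1}\in Z_{n+1}$;
\item $p_{n+1}$ lies in every dense open subset of $\bR$ that belongs to $Z_n$.
\end{itemize}
Let $Z=\bigcup_nZ_n$. Cover $Z\cap\delta$ by a ground model set of size $\alpha$, and let $D$ be given by (T2) for that set. Choose $Z^*\prec H_\theta$ of size $\alpha$ with $Z\sub Z^*$, containing $D$ and the assignment $\zeta\mapsto B_\zeta$. Fix a bijection $e\colon\alpha\to Z^*\cap\delta$. Let $W$ be the well-ordering of $\alpha$ that makes $e$ order preserving.

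We define a lower bound $q$ of the $p_n$ by recursion on the stages $\mu$. If $\mu\notin Z\cap\delta$, let $q(\mu)$ name the union of the $p_n(\mu)$. Suppose $\mu\in Z\cap\delta$, and let $\xi_\mu=\sup(Z\cap\mu)<\mu$. The conditions deciding the height of $p_n(\mu)$ form a dense open set in $Z$. For $\zeta\in Z\cap\mu$, so do the conditions whose $\mu$th coordinate is forced to have height above $\zeta$. Hence $q\res\mu$ forces that the union of the $p_n(\mu)$ has height exactly $\xi_\mu$. Let $\Gamma^\mu_n$ be the last component of $p_n(\mu)$. Let $q(\mu)$ name the extension of the union to height $\xi_\mu+1$ given by
\[t(\xi_\mu)=\Bigl\{B\res\xi_\mu:B\in\bigcup_n\Gamma^\mu_n\Bigr\},\qquad w(\xi_\mu)=W.\]
Since $|Z|=\alpha$, the support of $q$ is an Easton set.

Let $K\sub\bR$ be generic with $q\in K$. Then $Z[K]\prec H_\theta[K]$ and $Z[K]\cap\delta=Z\cap\delta$. Club many countable $a^*\sub Z^*\cap\delta$ have the following properties, where $a=a^*\cap Z$ and $b=a^*\cap\alpha$.
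\begin{itemize}
\item $a^*=N^*\cap\delta$ for some $N^*\prec Z^*$ containing $D$ and $\zeta\mapsto B_\zeta$.
\item $a=N\cap\delta$ for some $N\prec Z[K]$ containing $\alpha$, $f$, $h$, $K$, and every $p_n$ and $Z_n$.
\item $a^*=e''b$, and therefore $\otp(a^*)=\otp(b,W)$.
\end{itemize}
The sets $b$ obtained in this way include a club. Also $a$ is closed under $f$ and $a\cap\alpha=b$. We check the two displayed requirements of (B2).

Let $\mu\in a$ be regular and above $\alpha$. Each $\sup(Z_n\cap\mu)$ is in $N$, so $\sup(a\cap\mu)=\xi_\mu$. Hence $\ell_\mu(a\cap\mu)=\otp(b,W)$. Now consider a well-ordering that is counted in $k_\mu(a\cap\mu)$. It has the form $B\res\xi_\mu$ with $B\in\Gamma^\mu_n$ for some $n$. Since $\Gamma^\mu_n\in N$ has size less than $\mu$, there is $\zeta\in a\cap\mu$ such that distinct members of $\Gamma_n^\mu$ have distinct restrictions to $\zeta$. We have $h_\mu(B\res\zeta)\in a$, so $B\res\zeta\in N$, and so $B\in N$. Therefore
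\[\otp(a\cap\mu,B)=\otp(a\cap\otp(B))<\otp(a)\le\otp(a^*).\]
This shows that $k_\mu(a\cap\mu)\le\otp(b,W)$.

Let $\lambda\in a$ be a singular cardinal above $\alpha$, and let $x$ be a thread counted in $k_\lambda(a\cap\lambda)$. Then $x\sub Z$ and $\sup x>\alpha$, so $x\sub^*\sigma$ for some $\sigma\in D$. The members of $D$ are pairwise disjoint and $\sigma$ meets $N^*$. So $\sigma$ and $B_\sigma$ belong to $N^*$. Therefore
\[\otp(a\cap\lambda,B_x)\le\otp(a^*,B_\sigma)=\otp(a^*\cap\otp(B_\sigma))<\otp(a^*).\]
This shows that $k_\lambda(a\cap\lambda)\le\otp(b,W)$.
\end{proof}

\section{Large Cardinals}

We first check that the forcings preserve enough large cardinal strength. Then we introduce the hypothesis used in the proof of precipitousness.

\begin{proof}[Proof of Theorem \ref{thm.sharp}]
For inaccessible $\kappa<\delta$, let $m(\kappa)$ be the least $m<\omega$ such that $\kappa$ is not $\kappa^{+m}$-supercompact. Let $\Lambda$ consist of the uncountable cardinals below $\delta$ that are not of the form $\kappa^{+i}$ with $\kappa$ inaccessible and $i<m(\kappa)$. This set is unbounded in every singular cardinal below $\delta$.

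Let $G$ be generic for $\bS$, and let $K$ be generic over $V_0=V[G]$ for the iteration $\bI$ of length $\delta^{+\omega}$. By Lemmas \ref{lem.threads}, \ref{lem.system} and \ref{lem.tower}, the required tower exists in $V_0[K]$. It remains to show, for each $n\ge1$, that $\delta$ is $\delta^{+n}$-supercompact in $V_0$ and then in $V_0[K]$. Write $\mu=\delta^{+n}$.

Let $j\colon V\to M$ be the ultrapower by a normal fine measure on $\cP_\delta(\mu)$. By GCH and the closure of $M$, $\delta$ is $\delta^{+(n-1)}$-supercompact in $M$. So $j(m)(\delta)\ge n$, and $j(\Lambda)$ misses $[\delta,\mu)$. Hence in $M$ the forcing $j(\bS)$ is equivalent to $\bS\times j(\bS)^{\ge\mu}$. Counted in $V$, the second factor has at most $|j(\delta^+)|=\mu^+$ dense subsets in $M$. Since $M$ is closed under $\mu$-sequences, Lemma \ref{lem.chain} applied in $M$ lets us build in $V$ a continuous descending sequence of length $\mu^+$ meeting all of them. It generates an $M$-generic filter $H\in V$. Then $G\times H$ is $M$-generic, and $j$ fixes every member of $G$. So $j$ lifts to $V_0\to M[G\times H]$ inside $V_0$. As $j''\mu\in M$, $\delta$ is $\mu$-supercompact in $V_0$.

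The second step is Silver's argument. For regular $\nu$, let $\bI^\nu$ be the iteration through stage $\nu$, with generic $K^\nu$. Now let $j\colon V_0\to M$ be a $\mu^+$-supercompactness embedding with critical point $\delta$. Then $j(\bI^\mu)=\bI^{\mu^+}*\bR$. Because $\bI^{\mu^+}$ is $\mu^{++}$-c.c., the model $M[K^{\mu^+}]$ is closed under $\mu^+$-sequences in $V_0[K^{\mu^+}]$. So $\bR$ is $\mu^{++}$-closed there.

The set $j''K^\mu$ lies in $M[K^{\mu^+}]$ and has size at most $\mu^+$. Its members are trivial on $[\delta,j(\delta))$, and the stages from $j(\delta)$ on are $j(\delta)$-directed closed. So $\bR$ has a master condition for $j''K^\mu$. Forcing with $\bR$ below it lifts $j$ to $V_0[K^\mu]$. The lift yields a $V_0[K^\mu]$-normal fine measure $U$ on $\cP_\delta(\mu)$. This is a set of size $\mu^+$, so $U\in V_0[K^{\mu^+}]$ by the closure of $\bR$. The stages above $\mu$ add no $\mu$-sequences. Hence $U$ is a normal fine measure in $V_0[K]$.
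\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.regular}]
Force with the iteration $\bI$ of length $\delta$, and apply Lemmas \ref{lem.system} and \ref{lem.tower}. Brooke-Taylor \cite{bt} proved that a Vop\v{e}nka cardinal $\delta$ is preserved by any Easton support iteration of length $\delta$ whose iterands have size less than $\delta$ and are eventually $\gamma$-directed closed for each $\gamma<\delta$. This applies to $\bI$.
\end{proof}

\begin{defin}\label{def.vop}
Let $g\colon\delta\to\delta$ satisfy $g(\kappa)>\kappa$. We say $\delta$ is \emph{$g$-Vop\v{e}nka} if for every club $C\sub\delta$ and all sets $R_\kappa\sub V_{g(\kappa)+1}$ $(\kappa<\delta)$, there are $\kappa<\kappa'$ in $C$ and an elementary embedding
\[\pi\colon(V_{g(\kappa)+1},\in,R_\kappa)\to(V_{g(\kappa')+1},\in,R_{\kappa'})\]
with critical point $\kappa$ and $\pi(\kappa)=\kappa'$. We say $\delta$ is \emph{locally Vop\v{e}nka} if this holds for $g(\kappa)=\kappa+\omega$.
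\end{defin}

\begin{lemma}\label{lem.vop}
\begin{enumerate}
\item If $\delta$ is $|V_{\delta+\omega}|$-supercompact, then it is locally Vop\v{e}nka.
\item If $\delta$ is Vop\v{e}nka, then it is $g$-Vop\v{e}nka for every $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use Magidor's reflection argument \cite{magidor}. Let $j\colon V\to M$ witness the hypothesis. Then $V_{\delta+\omega+1}\sub M$ and $j\res V_{\delta+\omega}\in M$. Since $j(a)=\bigcup_nj(a\cap V_{\delta+n})$ for $a\sub V_{\delta+\omega}$, also $j\res V_{\delta+\omega+1}\in M$.

Given $C$ and $R=\seq{R_\kappa:\kappa<\delta}$, let $R_\delta=j(R)_\delta$. In $M$ we have $\delta\in j(C)$, and $j\res V_{\delta+\omega+1}$ embeds $(V_{\delta+\omega+1},\in,j(R)_\delta)$ elementarily into $j((V_{\delta+\omega+1},\in,R_\delta))$. By elementarity there are $\kappa\in C$ and an elementary embedding
\[\pi\colon(V_{\kappa+\omega+1},\in,R_\kappa)\to(V_{\delta+\omega+1},\in,R_\delta)\]
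with critical point $\kappa$ and $\pi(\kappa)=\delta$. This $\pi$ belongs to $M$, and $j(R)_\kappa=R_\kappa$. So in $M$ the pair $\kappa<\delta$ is as required for $j(C)$ and $j(R)$. Apply elementarity once more.

(2) We use the following characterization (see \cite{bt}). For every $A\sub V_\delta$ there is $\kappa<\delta$ such that for each $\eta\in(\kappa,\delta)$ there are $\zeta<\delta$ and an elementary $j\colon(V_\eta,\in,A\cap V_\eta)\to(V_\zeta,\in,A\cap V_\zeta)$ with critical point $\kappa$ and $j(\kappa)>\eta$.

Let $A$ code $C$ and the triples $(\kappa,g(\kappa),R_\kappa)$. Take $\kappa$ as above, and take $j$ for a limit $\eta$ above $g(\kappa)$ and above $\min(C\setminus\kappa)$. If $C\cap\kappa$ were bounded in $\kappa$, then $j$ would fix $\min(C\setminus\kappa)$, which is impossible. So $\kappa$ and $\kappa'=j(\kappa)$ are in $C$. Also $j(g(\kappa))=g(\kappa')$ and $j(R_\kappa)=R_{\kappa'}$. Let $\pi=j\res V_{g(\kappa)+1}$.
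\end{proof}

\begin{remark}
Being locally Vop\v{e}nka is a $\Pi^1_1$ property of $V_\delta$. So the least such cardinal is not weakly compact. By (1), it lies below every $\kappa$ that is $|V_{\kappa+\omega}|$-supercompact.
\end{remark}

\section{Proof of Precipitousness}

\begin{thm}\label{thm.main}
Assume $\delta$ is $g$-Vop\v{e}nka, where every $g(\kappa)$ has cofinality $\omega$. Let $\bP$ be a tower of height $\delta$. Suppose that for each inaccessible $\kappa<\delta$, every condition in $V_\kappa$ has a simple extension $S$ with $\bigcup S=V_{g(\kappa)}$. Then $\bP$ is precipitous.
\end{thm}

\begin{proof}
Suppose not, and let $p$ and $\seq{A_n:n<\omega}$ witness the failure of the condition in Fact \ref{fact.catch}.

A \emph{node} is a triple $(n,\eta,b)$ such that $n<\omega$, $\eta<\delta$, $p\in V_\eta$, $b\sub V_\eta$, and $b$ catches $p$ and a member of $A_i\cap V_\eta$ for each $i<n$. A \emph{successor} of this node is a node $(n+1,\eta',b')$ with $\eta'\ge\eta$ and $b'\cap V_\eta=b$. There is no infinite sequence of nodes in which each is a successor of the one before. Indeed, the union of their last coordinates would catch $p$ and a member of every $A_n$.

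Fix an inaccessible $\kappa<\delta$ with $p\in V_\kappa$, and write $\lambda=g(\kappa)$. For $r\in\bP\cap V_\kappa$ choose a simple $S^r\le r$ with $\bigcup S^r=V_\lambda$. Let $S_\kappa$ be the set of $x\sub V_\lambda$ such that:
\begin{itemize}
\item $x\in S^r$ for some $r\in x\cap\bP\cap V_\kappa$;
\item if $f\in x$ is a function and $s\in x^{<\omega}\cap\dom f$, then $f(s)\in x$.
\end{itemize}
The second requirement holds on a club. The set $S_\kappa$ has three properties.
\begin{itemize}
\item[(a)] Every stationary subset of $S_\kappa$ is a condition. By normality of the club filter, such a set has a stationary subset contained in a single $S^r$.
\item[(b)] For each $r\in\bP\cap V_\kappa$, stationarily many $x\in S_\kappa$ catch $r$. This is because $S_\kappa$ contains the intersection of $S^r$ with a club.
\item[(c)] For each $f\colon V_\lambda^{<\omega}\to V_\lambda$ there is a countable $e\sub V_\lambda$ such that every $x\in S_\kappa$ with $e\sub x$ is closed under $f$. Take $e=\{f\cap V_{\lambda_i}:i<\omega\}$, where $\seq{\lambda_i:i<\omega}$ is cofinal in $\lambda$.
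\end{itemize}

Let $e\sub V_\lambda$ be countable. Say that $x$ \emph{$(\kappa,e)$-realizes} the node $(n,\eta,b)$ if $\eta<\kappa$, $e\sub x\in S_\kappa$ and $x\cap V_\eta=b$. Let $R_\kappa$ be the set of pairs $(t,e)$ such that $t\in V_\kappa$ is a node, $e\sub V_\lambda$ is countable, and no successor of $t$ is $(\kappa,e)$-realized. We code $(t,e)$ by the countable set $\{(0,t)\}\cup(\{1\}\times e)$, so that $R_\kappa\sub V_{\lambda+1}$.

For $n<\omega$, let $Y_{\kappa,n}$ be the set of $x\in S_\kappa$ for which there are a node $t=(n,\eta,x\cap V_\eta)$ and a countable $e\sub x$ with $(t,e)\in R_\kappa$.

\begin{claim}
$Y_{\kappa,n}\in\bP$ for some $n$.
\end{claim}

\begin{proof}[Proof of Claim]
By (a) and countable completeness, it is enough to show that $\bigcup_nY_{\kappa,n}$ is stationary. Given $f$, take $e$ as in (c). By (b), some $x\in S_\kappa$ includes $e$ and catches $p$. So some node is $(\kappa,e)$-realized. As there is no infinite sequence of successors, there is a $(\kappa,e)$-realized node $t$ with no $(\kappa,e)$-realized successor. Thus $(t,e)\in R_\kappa$. Any $x$ that $(\kappa,e)$-realizes $t$ belongs to $\bigcup_nY_{\kappa,n}$, and it is closed under $f$.
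\end{proof}

Let $n_\kappa$ be as in the Claim. Since $A_{n_\kappa}$ is maximal, there are $q_\kappa\in A_{n_\kappa}$ and a condition $r_\kappa$ extending both $q_\kappa$ and $Y_{\kappa,n_\kappa}$. Choose $\eta_\kappa\in(\lambda,\delta)$ with $q_\kappa,r_\kappa\in V_{\eta_\kappa}$.

We have now defined $R_\kappa$ and $\eta_\kappa$ for inaccessible $\kappa$ with $p\in V_\kappa$. For all other $\kappa<\delta$ put $R_\kappa=\emptyset$ and $\eta_\kappa=0$. Let $C$ be the club of ordinals above the rank of $p$ that are closed under $\kappa\mapsto\eta_\kappa$. Take $\kappa<\kappa'$ in $C$ and $\pi$ as in Definition \ref{def.vop}, and write $\lambda=g(\kappa)$ and $\lambda'=g(\kappa')$. Then $\kappa$ and $\kappa'$ are inaccessible, $\pi$ fixes $V_\kappa$ pointwise, and $\pi$ maps $V_\lambda$ into $V_{\lambda'}$. Also $\pi(z)=\pi''z$ for countable $z\sub V_\lambda$.

Since $r_\kappa\in V_{\kappa'}$, property (b) for $\kappa'$ gives $y\in S_{\kappa'}$ which catches $r_\kappa$ and is closed under $\pi\res V_\lambda$. Then $y$ catches $q_\kappa$, and $y\cap V_\lambda\in Y_{\kappa,n_\kappa}$. So there are a node $t=(n_\kappa,\eta,y\cap V_\eta)\in V_\kappa$ and a countable $e\sub y\cap V_\lambda$ with $(t,e)\in R_\kappa$. Applying $\pi$ gives
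\[(t,\pi''e)\in R_{\kappa'}.\]
But $(n_\kappa+1,\eta_\kappa,y\cap V_{\eta_\kappa})$ is a successor of $t$. It is $(\kappa',\pi''e)$-realized by $y$, because $\eta_\kappa<\kappa'$ and $\pi''e\sub y$. This contradicts the definition of $R_{\kappa'}$.
\end{proof}

\begin{cor}
Assume $\delta$ is $|V_{\delta+\omega}|$-supercompact, or just locally Vop\v{e}nka. A tower of height $\delta$ is precipitous if $\cF_{V_{\kappa+\omega}}$ is simple for every inaccessible $\kappa<\delta$. In particular, every simple tower of height $\delta$ is precipitous.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem.vop}(1) and Theorem \ref{thm.main} with $g(\kappa)=\kappa+\omega$.
\end{proof}

\begin{cor}
A tower of Vop\v{e}nka height $\delta$ is precipitous if $\cF_{V_\lambda}$ is simple for unboundedly many $\lambda<\delta$ of cofinality $\omega$.
\end{cor}

\begin{proof}
Let $g(\kappa)$ be the least such $\lambda$ above $\kappa$, and apply Lemma \ref{lem.vop}(2) and Theorem \ref{thm.main}.
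\end{proof}

Our results leave one natural case undecided.

\begin{question}
Is every simple tower of strongly compact height precipitous?
\end{question}

\end{document}
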